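\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^1}
\newcommand{\Ag}{\mathcal A}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hg}{\mathcal H}
\newcommand{\Mg}{\mathcal M}
\newcommand{\Ng}{\mathcal N}
\newcommand{\Ds}{\mathcal D_\ast}
\newcommand{\tD}{\tilde{\mathcal D}}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eb}{\mathbf e}
\newcommand{\mb}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\im}{\operatorname{Im}}

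\title{A short proof of the $L^p$-boundedness theorem for wave operators of 2D point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yajima proved that the wave operators for finitely many point interactions in the plane are bounded in $L^p(\R^2)$ for $1<p\le 2$, and that for $2<p<\infty$ they are bounded exactly when there is no $p$-wave resonance. We give a short self-contained proof. The case by case expansion at the threshold is replaced by the non-singularity of one constant matrix, and the kernel estimates by the commutation of one operator with dilations.
\end{abstract}

\section{Introduction}

Let $H=H_{\alpha,Y}$ be the Schr\"odinger operator in $L^2(\R^2)$ with point interactions of strengths $\alpha_1,\dots,\alpha_N\in\R$ at distinct points $y_1,\dots,y_N\in\R^2$. Put $Y=\{y_1,\dots,y_N\}$ and $H_0=-\Delta$. A $p$-wave resonance is a zero energy solution which behaves like $b\cdot x/|x|^2$, $b\neq0$, at infinity. Yajima \cite{Y} showed that these solutions decide for which $1<p<\infty$ the wave operators of the pair $(H,H_0)$ are bounded in $L^p(\R^2)$. Our purpose is to simplify the proof of his theorem.

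We first recall how $H$ is defined. For $z\in\C^+=\{\im z>0\}$, the operator $(H_0-z^2)^{-1}$ has the convolution kernel $\Gg_z(x)=\Hg(z|x|)$, where $\Hg=\frac i4H_0^{(1)}$. For $\im z\ge0$, $z\ne0$, we have (\cite{Watson})
\begin{align}
\Hg(z)&=g(z)J_0(z)-\frac{z^2}{8\pi}+z^4\rho(z^2),
& g(z)&=-\frac1{2\pi}\log\frac z2+\frac i4-\frac{\gamma}{2\pi},\label{H1}\\
\Hg(z)&=e^{iz}h(z),
& h(z)&=\frac1{2^{3/2}\pi}\int_0^\infty \frac{e^{-t}\,dt}{\sqrt{t\,(t/2-iz)}}.\label{H2}
\end{align}
Here $\gamma$ is Euler's constant, $\rho$ is entire and $J_0(z)=1-z^2/4+\cdots$ is the Bessel function. On the positive axis,
\begin{equation}\label{H3}
4\im\Hg(|\xi|)=J_0(|\xi|)=\frac1{2\pi}\int_{\Sph}e^{i\omega\cdot\xi}\,d\omega .
\end{equation}
Let $\Ga(z)$ be the symmetric $N\times N$ matrix with entries
\[
\Ga_{jj}(z)=\alpha_j-g(z),\qquad \Ga_{jk}(z)=-\Hg(zr_{jk})\quad(j\ne k),\qquad r_{jk}=|y_j-y_k|.
\]
It is invertible in $\C^+$ except at finitely many points of the imaginary axis, and $H$ is the selfadjoint operator determined by
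\begin{equation}\label{Krein}
(H-z^2)^{-1}f=w+\sum_{j,k=1}^N[\Ga(z)^{-1}]_{jk}\,w(y_k)\,\Gg_z(\cdot-y_j),\quad w=(H_0-z^2)^{-1}f;
\end{equation}
see \cite[Chapter II.4]{AGHH}. The operator $H$ commutes with complex conjugation. As the two resolvents differ by an operator of finite rank, the strong limits
\[
W^\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist and are isometries of $L^2(\R^2)$ (\cite{Kato}). We call them bounded in $L^p$ if $\|W^\pm u\|_p\le C\|u\|_p$ for $u\in L^2\cap L^p$.

We write $\la\ab,\bb\ra=\sum a_jb_j$ for the bilinear pairing in $\C^N$. Let $P$ be the orthogonal projection onto the multiples of $\one=(1,\dots,1)$, and let $S=1-P$. Since $g(zr)=g(z)-(2\pi)^{-1}\log r$, formula \eqref{H1} gives
\begin{equation}\label{exp}
\Ga(z)=\tD-NgP-z^2(gA+B)+z^4\bigl(g\Ga_1(z^2)+\Ga_2(z^2)\bigr),\qquad g=g(z),
\end{equation}
with entire $\Ga_1,\Ga_2$. The real symmetric matrices $\tD,A,B$ have the diagonal entries $\tD_{jj}=\alpha_j$, $A_{jj}=B_{jj}=0$ and, for $j\ne k$,
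\[
\tD_{jk}=\frac{\log r_{jk}}{2\pi},\qquad A_{jk}=-\frac{r_{jk}^2}4,\qquad
B_{jk}=\frac{r_{jk}^2}{8\pi}(\log r_{jk}-1).
\]
Finally we set
\[
\Ng=\{\ab\in\C^N\colon P\ab=0,\ \tD\ab=0\},\qquad d(\ab)=\sum_{j=1}^Na_jy_j\in\C^2 .
\]

\begin{theorem}[Yajima \cite{Y}]\label{main}
\leavevmode
\begin{enumerate}
\item[\rm(1)] If $d(\ab)=0$ for all $\ab\in\Ng$, then $W^\pm$ are bounded in $L^p(\R^2)$ for every $1<p<\infty$.
\item[\rm(2)] For arbitrary $\alpha$ and $Y$, they are bounded in $L^p(\R^2)$ for $1<p\le2$.
\item[\rm(3)] If $d(\ab)\ne0$ for some $\ab\in\Ng$, they are unbounded in $L^p(\R^2)$ for every $2<p<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{Y} is divided into five cases. We check in Section 2 that it is the same assertion as Theorem \ref{main}.
\end{remark}

The condition on $\Ng$ can be expressed in terms of resonances. By \eqref{H1} and \eqref{Krein}, each $\varphi$ in the domain of $H$ satisfies, for some $\ab\in\C^N$, the boundary conditions
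\begin{equation}\label{bc}
\varphi(x)=a_j\Bigl(-\frac1{2\pi}\log|x-y_j|+\alpha_j\Bigr)+o(1)\quad(x\to y_j),\qquad j=1,\dots,N.
\end{equation}

\begin{definition}
A \emph{resonance} is a harmonic function $\varphi$ on $\R^2\setminus Y$ which is bounded at infinity and satisfies \eqref{bc} for some $\ab$. It is a \emph{$p$-wave resonance} if $\varphi(x)=b\cdot x/|x|^2+o(|x|^{-1})$ at infinity with $b\ne0$.
\end{definition}

\begin{lemma}\label{res}
A $p$-wave resonance exists if and only if $d(\ab)\ne0$ for some $\ab\in\Ng$.
\end{lemma}

The results closest to Theorem \ref{main} are the following.
\begin{enumerate}
\item[(1)] Point interactions on the line are covered by \cite{DMW} and those in $\R^3$ by \cite{DMSY}. In the plane, Cornean, Michelangeli and Yajima \cite{CMY} proved the high energy bound, and the whole theorem when $H$ has no non-zero resonance.
\item[(2)] For $-\Delta+V$ in the plane with a decaying potential, the case without threshold singularities is in \cite{Y99,JY}, two singular cases are in \cite{EGG}, and the counterpart of Theorem \ref{main} is in \cite{Y22}.
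\item[(3)] For such potentials, Cheng, Miao and Yao \cite{ChMY} recently settled $p=1,\infty$ and gave another proof of the positive results of \cite{Y22}.
\end{enumerate}

The proof in \cite{Y} quotes the high energy bound from \cite{CMY}. It then expands $\Ga(\lam)^{-1}$ at $\lam=0$ in five cases, by three successive applications of the Jensen--Nenciu lemma \cite{JN} and the Feshbach formula. The resulting singular terms are estimated one at a time, some of them through pointwise bounds on kernels with logarithmic symbols.

We start from the same product formula as \cite{CMY,Y}, but we keep the multipliers in it together as one vector,
\begin{equation}\label{mdef}
\mb(\xi)=(m_j(\xi))_{j=1}^N=\Ga(|\xi|)^{-1}\eb(\xi),\qquad \eb(\xi)=(e^{iy_j\cdot\xi})_{j=1}^N .
\end{equation}
No expansion of $\Ga^{-1}$ is then needed. One argument from linear algebra shows that $\sum_jm_j$ and $\xi_l\mb$ always satisfy Mikhlin's condition near $\xi=0$, and that $\mb$ does so in the absence of $p$-wave resonances. This leads to statements (1) and (2). Statement (3) comes from commuting the wave operator with $\Delta$.

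Section 2 contains the elementary facts on resonances and on the matrices $A$ and $B$. In Section 3 we derive the product formula and study $\mb$ at high and at low energy. The three statements are proved in Section 4. No result of \cite{CMY} or \cite{Y} is assumed; what we borrow from them is credited and proved again.

\section{Proof of the facts on resonances}

\paragraph{Proof of Lemma \ref{res}.}
If $\varphi$ is a resonance, then $\varphi+(2\pi)^{-1}\sum a_j\log|x-y_j|$ has removable singularities on $Y$ and grows at most logarithmically. It is therefore a constant $c$, that is,
\[
\varphi(x)=c-\frac1{2\pi}\sum_{j=1}^Na_j\log|x-y_j| .
\]
A function of this form is bounded at infinity if and only if $P\ab=0$, and it satisfies \eqref{bc} if and only if $\tD\ab=c\one$. (So our resonances are the same functions as those of \cite{Y}.) When $P\ab=0$ we have $\varphi(x)=c+d(\ab)\cdot x/(2\pi|x|^2)+O(|x|^{-2})$ at infinity. The lemma follows. \qed

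\medskip
The second statement of the next lemma was obtained in \cite{CMY} by a different computation.

\begin{lemma}\label{AB}
{\rm(1)} If $P\ab=P\bb=0$, then $\la A\ab,\bb\ra=\frac12\,d(\ab)\cdot d(\bb)$.

\noindent{\rm(2)} If $\ab\in\R^N\setminus\{0\}$, $P\ab=0$ and $d(\ab)=0$, then $\la B\ab,\ab\ra>0$.
\end{lemma}

\begin{proof}
For (1), expand $r_{jk}^2=|y_j|^2+|y_k|^2-2y_j\cdot y_k$. For (2), note that
\[
\frac{d}{dt}\Ga_{jk}(i\sqrt t)=\frac1{4\pi^2}\int_{\R^2}\frac{e^{i(y_j-y_k)\cdot\xi}}{(|\xi|^2+t)^2}\,d\xi,\qquad t>0 .
\]
For $j\ne k$ this holds because $\Gg_{i\sqrt t}$ is the kernel of $(H_0+t)^{-1}$, and for $j=k$ both sides equal $1/(4\pi t)$. Hence
\[
\frac{d}{dt}\la\Ga(i\sqrt t)\ab,\ab\ra=\frac1{4\pi^2}\int_{\R^2}\frac{|\la\ab,\eb(\xi)\ra|^2}{(|\xi|^2+t)^2}\,d\xi .
\]
The right side is positive and increases as $t\downarrow0$. By \eqref{exp} and (1), the left side tends to $\la B\ab,\ab\ra$.
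\end{proof}

\paragraph{The five cases of \cite{Y}.}
Let $T$ be the orthogonal projection onto the kernel of $S\tD S$ in $S\C^N$, and $T_p$ the one onto the kernel of $T\tD^2T$ in $T\C^N$. The matrix $\Gg_1(Y)$ of \cite{Y} is $A/N$. Cases (1), (2) and (5) of \cite[Theorem 1.1]{Y} are, respectively, $T=0$; $T\ne0$ and $T_p=0$; and $T_p\ne0$ and $T_pAT_p=0$. Cases (3) and (4) together say that $T_pAT_p\ne0$. Since $T\tD^2T=(\tD T)^*\tD T$, the range of $T_p$ is $\Ng$. This space has a real basis, so by Lemma \ref{AB}(1) we have $T_pAT_p=0$ exactly when $d$ vanishes on $\Ng$. Thus our statement (1) is the assertion of cases (1), (2), (5), and our statements (2) and (3) give that of cases (3), (4).

\section{Preparation for the proof of Theorem \ref{main}}

Since $W^+u=\overline{W^-\bar u}$, we deal only with $W=W^-$. We use the notation $\hat u(\xi)=(2\pi)^{-1}\int e^{-ix\cdot\xi}u(x)\,dx$, $\tau_yu=u(\cdot-y)$ and $(u,v)=\int u\bar v\,dx$. Let $\Ds$ be the space of all $u$ with $\hat u\in C_0^\infty(\R^2\setminus\{0\})$. For $1<p<\infty$ it is dense in $L^2\cap L^p$ for the norm $\|u\|_2+\|u\|_p$, so it is enough to estimate $Wu$ for $u\in\Ds$. Fix $\chi\in C_0^\infty(\R^2)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and put $\chi_{\le R}(\xi)=\chi(\xi/R)$ and $\chi_{\ge R}=1-\chi_{\le R}$.

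Let $\Mg_p$ be the Banach algebra of functions $f$ for which the Fourier multiplier $f(D)$ is bounded in $L^p(\R^2)$. Its norm is the operator norm, which dominates $\|f\|_\infty$. It is invariant under dilations and contains the Fourier transforms of finite measures. We use the same symbol for vector and matrix valued functions. We need two classical theorems, both for $1<p<\infty$ (see \cite[Chapters V and VI]{Stein}).

\paragraph{Mikhlin's theorem.} For $f\in C^2(\R^2\setminus\{0\})$,
\[
\|f\|_{\Mg_p}\le C_p\max_{|\beta|\le2}\,\sup_{\xi\ne0}|\xi|^{|\beta|}|\partial^\beta f(\xi)| .
\]

\paragraph{Hilbert transform.} The Hilbert transform is bounded in $L^p(\R,|s|^\sigma ds)$ if $-1<\sigma<p-1$.

\subsection{Product formula for the wave operator}

We first check that \eqref{mdef} defines a smooth function on $\R^2\setminus\{0\}$. Taking the imaginary part is the usual argument; see \cite{MS} for the corresponding fact in $\R^3$.

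\begin{lemma}\label{real}
$\Ga(\lam)$ is non-singular for every $\lam>0$.
\end{lemma}

\begin{proof}
If $\Ga(\lam)\ab=0$, then \eqref{H3} gives
\[
0=\im\la\Ga(\lam)\ab,\bar\ab\ra=-\frac1{8\pi}\int_{\Sph}\Bigl|\sum_ka_ke^{-i\lam\omega\cdot y_k}\Bigr|^2d\omega .
\]
So the sum vanishes at $\omega=(\cos\theta,\sin\theta)$ for all real $\theta$, and hence for all complex $\theta$. Choose the axes so that the second coordinates $y_{k,2}$ are distinct. For $\theta=it$ the $k$-th term has modulus $|a_k|\exp(\lam y_{k,2}\sinh t)$. Letting $t\to\infty$, we obtain $\ab=0$.
\end{proof}

For $u\in\Ds$ and $x\ne0$ define
\begin{equation}\label{Kdef}
Ku(x)=\frac1{2\pi}\int_{\R^2}\Hg(|x||\xi|)\,\hat u(\xi)\,d\xi .
\end{equation}
This function is radial, locally integrable, and smooth away from $0$. The next lemma is the product formula of \cite{CMY,Y} in our notation.

\begin{lemma}\label{product}
For $u\in\Ds$,
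\begin{equation}\label{W}
Wu=u+\sum_{j=1}^N\tau_{y_j}K\,m_j(D)u .
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in C_0^\infty(\R^2)$. Passing to the Abel limit and using Plancherel's theorem in $t$, we have
\begin{align*}
(Wu,v)&=\lim_{\ep\downarrow0}2\ep\int_0^\infty e^{-2\ep t}(e^{itH_0}u,e^{itH}v)\,dt\\
&=\lim_{\ep\downarrow0}\frac\ep\pi\int_\R\bigl((H-\mu-i\ep)^{-1}(H_0-\mu+i\ep)^{-1}u,v\bigr)\,d\mu .
\end{align*}
For $z$ in the open first quadrant put $F_k(z^2)=\sum_j[\Ga(z)^{-1}]_{jk}(\tau_{y_j}\Gg_z,v)$. The vector function $F$ is holomorphic in $\C^+$, and it is continuous up to $(0,\infty)$ by Lemma \ref{real}. It tends to $0$ at infinity, because $|g(z)|\to\infty$ while $|\Hg(z)|\le C|z|^{-1/2}$ by \eqref{H2}.

Now apply \eqref{Krein} with $z^2=\mu+i\ep$ and $f=\frac\ep\pi(H_0-\mu+i\ep)^{-1}u$. Then $w=k_\ep(H_0-\mu)u$, where $k_\ep(s)=\ep/(\pi(s^2+\ep^2))$ is the Poisson kernel. The expression under the last limit therefore equals
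\[
(u,v)+\frac1{2\pi}\int_{\R^2}\Bigl\la\int_\R k_\ep(|\xi|^2-\mu)F(\mu+i\ep)\,d\mu,\ \eb(\xi)\Bigr\ra\,\hat u(\xi)\,d\xi .
\]
Since $F$ is bounded on $\{\im\zeta\ge\ep\}$, Poisson's formula shows that the inner integral is $F(|\xi|^2+2i\ep)$. This converges to $F(|\xi|^2)$ uniformly on the support of $\hat u$. Finally $\la F(|\xi|^2),\eb(\xi)\ra=\sum_jm_j(\xi)(\tau_{y_j}\Gg_{|\xi|},v)$, which yields \eqref{W}.
\end{proof}

Statement (1) below and its reduction to the Hilbert transform come from \cite{CMY}. Statement (2) will take the place of the kernel estimates of \cite{Y}. It uses the dilation invariance of $K$, which is familiar from work on Levinson's theorem (\cite{KR}, \cite[Remark 1.4]{RTZ}).

\begin{lemma}\label{K}
Let $u\in\Ds$ and $y\in\R^2$.
\begin{enumerate}
\item[\rm(1)] $\|Ku\|_p\le C_p\|u\|_p$ for $1<p<\infty$.
\item[\rm(2)] $\|(\tau_y-1)Ku\|_p\le C_p|y|\,\|\nabla u\|_p$ for $1<p<2$.
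\end{enumerate}
\end{lemma}

\begin{proof}
The kernel in \eqref{Kdef} can also be read as $\Gg_{|x|}(\xi)$, and $\Gg_z$ has the Fourier transform $(2\pi)^{-1}(|\cdot|^2-z^2)^{-1}$ for $z\in\C^+$. Hence, by Parseval's formula,
\[
Ku(x)=\lim_{\ep\downarrow0}\frac1{4\pi^2}\int_{\R^2}\frac{u(x')\,dx'}{|x'|^2-|x|^2-i\ep}
=\lim_{\ep\downarrow0}\frac1{4\pi}\int_0^\infty\frac{f(s)\,ds}{s-|x|^2-i\ep},
\]
where $f(s)$ is the mean of $u$ over the circle $|x'|^2=s$, and $f(s)=0$ for $s<0$. The right side is a linear combination of $f$ and its Hilbert transform, evaluated at $|x|^2$. Polar coordinates and Jensen's inequality therefore give, for $-1<\sigma<p-1$,
\begin{equation}\label{weight}
\int_{\R^2}|Ku|^p|x|^{2\sigma}dx\le C\pi\int_0^\infty|f(s)|^ps^\sigma ds\le C\int_{\R^2}|u|^p|x|^{2\sigma}dx .
\end{equation}
The choice $\sigma=0$ proves (1).

By \eqref{Kdef}, $K$ commutes with the dilations $u\mapsto u(t\,\cdot)$, and hence with $x\cdot\nabla$, which preserves $\Ds$. As $Ku$ is radial, it follows that
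\[
|\nabla Ku|=|x|^{-1}|K(x\cdot\nabla u)|,\qquad x\ne0 .
\]
For $p<2$ we may take $\sigma=-p/2$ in \eqref{weight}, and we find
\[
\|\nabla Ku\|_p\le C\bigl\||x|^{-1}x\cdot\nabla u\bigr\|_p\le C\|\nabla u\|_p .
\]
For almost every $x$ the segment from $x$ to $x-y$ avoids $0$, so that $(\tau_y-1)Ku=-\int_0^1y\cdot\tau_{ty}\nabla Ku\,dt$. Minkowski's inequality gives (2).
\end{proof}

\subsection{High energy part of $\mb$}

From now on, functions of $\lam$ such as $g$ and $\Ga$ are also regarded as functions of $\xi$ through $\lam=|\xi|$. Together with \eqref{W} and Lemma \ref{K}(1), the following lemma gives the high energy bound of \cite{CMY}. Its first step could be quoted from Peral's theorem \cite{Peral}, as in \cite{Y22}, but averages over circles are enough.

\begin{lemma}\label{high}
For each $1<p<\infty$ there is $R>0$ such that $\chi_{\ge R}\,\mb\in\Mg_p$.
\end{lemma}

\begin{proof}
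By \eqref{H2}, $|h^{(k)}(s)|\le C_ks^{-1/2-k}$ for $s>0$, and $s^{1/2}h(s)$ has a non-zero limit as $s\to\infty$. Hence there is $s_0$ such that $\kappa=\Hg'/\Hg=i+h'/h$ satisfies $\im\kappa(s)\ge1/2$ and $|\kappa^{(k)}(s)|\le C_ks^{-k}$ for $s\ge s_0$. From $J_0=4\im\Hg$ and $J_0'=4\im(\kappa\Hg)$ we get
\[
\Hg=\frac{J_0'-\bar\kappa J_0}{4\im\kappa}\qquad\text{on }[s_0,\infty).
\]
By \eqref{H3}, $J_0(|\xi|)$ and its gradient are Fourier transforms of finite measures, and $J_0'(|\xi|)=|\xi|^{-1}\xi\cdot\nabla_\xi J_0(|\xi|)$. Mikhlin's theorem now shows that $\chi_{\ge s_0}(\xi)\Hg(|\xi|)\in\Mg_p$.

The entries of $\Ga+g$ are $\alpha_j$ and $-\Hg(r_{jk}|\xi|)$. By dilation, therefore, $\chi_{\ge R_0}(\Ga+g)\in\Mg_p$ for some $R_0\ge1$. For $R\ge2R_0$ let
\[
E_R=\chi_{\ge R}\,g^{-1}\cdot\chi_{\ge R_0}(\Ga+g).
\]
Mikhlin's theorem gives $\|\chi_{\ge R}\,g^{-1}\|_{\Mg_p}\le C_p/\log R$. So for large $R$ the Neumann series for $(1-E_R)^{-1}$ converges in $\Mg_p$. Since $\Ga=-g(1-E_R)$ for $|\xi|\ge2R$,
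\[
\chi_{\ge2R}\,\mb=-\chi_{\ge2R}\,g^{-1}(1-E_R)^{-1}\eb\in\Mg_p .\qedhere
\]
\end{proof}

\subsection{Low energy part of $\mb$}

Let $Q$ be the orthogonal projection onto $\Ng$. It is a real matrix with $QP=Q\tD=0$. We rescale the rows of $\Ga$ by
\[
\Lambda(\lam)=P+g(\lam)S+\lam^{-2}Q .
\]
Multiplying \eqref{exp} by $\Lambda$, we obtain
\begin{equation}\label{pencil}
\Lambda\Ga=gX+Z+\lam^2\sum_{k=0}^2g^kZ_k(\lam^2)
\end{equation}
with entire $Z_k$ and the constant real matrices
\[
X=-NP+S\tD-QA,\qquad Z=P\tD-QB .
\]
Let $\Pi$ be the orthogonal projection onto $\operatorname{Ker}X$. The next lemma contains all of the threshold analysis. Its conclusion is the standard condition for the matrix pencil $gX+Z$ to have index at most one (cf.\ \cite{GM}). The first pairing in the proof is a matrix analogue of the boundary pairing, which Christiansen and Datchev \cite{CD} use to obtain resolvent expansions in the plane.

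\begin{lemma}\label{key}
For all $\alpha$ and $Y$, the matrix $X+Z\Pi$ is non-singular.
\end{lemma}

\begin{proof}
Suppose that $(X+Z\Pi)\bb=0$ with $\bb\in\R^N$, and put $\ab=\Pi\bb$. Then $X\ab=0$ and $X\bb+Z\ab=0$. Apply the mutually orthogonal projections $P$, $S-Q$ and $Q$ to these two equations. Since $Q\tD=0$, the result is
\begin{align*}
P\ab&=0,& S\tD\ab&=0,& QA\ab&=0,\\
NP\bb&=P\tD\ab,& S\tD\bb&=0,& Q(A\bb+B\ab)&=0 .
\end{align*}
In particular $\ab=S\ab$ and $\tD\ab=NP\bb$, so that
\[
N|P\bb|^2=\la\tD\ab,\bb\ra=\la\ab,S\tD\bb\ra=0 .
\]
Thus $P\bb=0$ and $\tD\ab=0$, whence $\ab=Q\ab$. We now pair the two equations of the last column with $\ab$ and use Lemma \ref{AB}(1). The first gives $\frac12|d(\ab)|^2=0$. The second then gives
\[
\la B\ab,\ab\ra=-\la A\bb,\ab\ra=-\tfrac12\,d(\bb)\cdot d(\ab)=0,
\]
and $\ab=0$ by Lemma \ref{AB}(2). Hence $X\bb=0$, and $\bb=\Pi\bb=\ab=0$.
\end{proof}

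Let $\Ag$ be the class of scalar, vector or matrix valued $f\in C^\infty(\R^2\setminus\{0\})$ such that $|\xi|^{|\beta|}\partial^\beta f$ is bounded near $0$ for $|\beta|\le2$. By Mikhlin's theorem,
\begin{equation}\label{AM}
f\in\Ag\quad\Longrightarrow\quad\chi_{\le R}f\in\Mg_p\quad\text{for all }R>0,\ 1<p<\infty .
\end{equation}
The following properties are immediate from Leibniz' rule and $\lam g'(\lam)=-1/(2\pi)$.
\begin{enumerate}
\item[(a)] $\Ag$ is closed under sums and products, and contains $C^\infty(\R^2)$ and $g^{-1}$.
\item[(b)] Let $\phi\in C^\infty(\R^2)$. If $\phi(0)=0$, then $g^k\phi\in\Ag$ for every integer $k$. If $\phi=O(|\xi|^2)$ at $0$, then $|\xi|^{-2}\phi\in\Ag$.
\item[(c)] If $U\in\Ag$ is invertible for every $\xi\neq0$ and $U^{-1}$ is bounded near $0$, then $U^{-1}\in\Ag$.
\end{enumerate}

\begin{lemma}\label{low}
The functions $\sum_jm_j$, $\xi_1\mb$ and $\xi_2\mb$ belong to $\Ag$. If $d$ vanishes on $\Ng$, then $\mb\in\Ag$.
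\end{lemma}

\begin{proof}
Put $U=\Lambda\Ga(\Pi+g^{-1})$. Its three factors are invertible for $\lam>0$, by Lemma \ref{real} and because $g$ is not real. Since $X\Pi=0$, \eqref{pencil} gives
\[
U=X+Z\Pi+g^{-1}Z+\lam^2\sum_{k=0}^2g^kZ_k(\lam^2)(\Pi+g^{-1}).
\]
So $U\in\Ag$, and $U\to X+Z\Pi$ as $\lam\to0$. By Lemma \ref{key} and (c),
\[
\Ga^{-1}=M\Lambda,\qquad M=(\Pi+g^{-1})U^{-1}\in\Ag .
\]
As $\Ga$ is symmetric and $\Lambda\one=\one$, we have
\[
\sum_jm_j=\la\Ga^{-1}\one,\eb\ra=\la M\one,\eb\ra\in\Ag .
\]
For the other assertions we write
\[
\mb=M\bigl(P\eb+gS\eb+|\xi|^{-2}Q\eb\bigr).
\]
The smooth functions $S\eb$ and $Q\eb$ vanish at $0$, because $\eb(0)=\one$. By (b), $gS\eb$ and $|\xi|^{-2}\xi_lQ\eb$ belong to $\Ag$, and hence so does $\xi_l\mb$. Finally,
\begin{equation}\label{dipole}
\la\ab,\eb(\xi)\ra=i\,d(\ab)\cdot\xi+O(|\xi|^2),\qquad\ab\in\Ng .
\end{equation}
If $d$ vanishes on $\Ng$, this shows that $Q\eb=O(|\xi|^2)$, and $\mb\in\Ag$ by (b).
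\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of statement (1)}

Let $1<p<\infty$ and take $R$ from Lemma \ref{high}. By Lemma \ref{low} and \eqref{AM}, $\mb=\chi_{\le R}\mb+\chi_{\ge R}\mb$ belongs to $\Mg_p$. The statement follows from \eqref{W} and Lemma \ref{K}(1). \qed

\subsection{Proof of statement (2)}

For $p=2$, $W$ is an isometry. Let $1<p<2$ and $u\in\Ds$, take $R$ from Lemma \ref{high}, and put $w_j=(\chi_{\le R}m_j)(D)u\in\Ds$. In view of \eqref{W} and Lemma \ref{K}(1), it remains to estimate
\[
\sum_j\tau_{y_j}Kw_j=K\sum_jw_j+\sum_j(\tau_{y_j}-1)Kw_j .
\]
By Lemma \ref{K}, its $L^p$ norm is at most $C\|\sum_jw_j\|_p+C\sum_j\|\nabla w_j\|_p$. By Lemma \ref{low} and \eqref{AM}, this is at most $C\|u\|_p$. \qed

\subsection{Proof of statement (3)}

Suppose that $W$ is bounded in $L^p$ for some $2<p<\infty$. We show that $d$ vanishes on $\Ng$. Since $(-\Delta-\lam^2)\Gg_\lam=\delta$, \eqref{Kdef} gives $K\Delta w-\Delta Kw=w(0)\delta$ for $w\in\Ds$. Hence, by \eqref{W},
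\[
W\Delta u-\Delta Wu=\frac1{2\pi}\sum_{j=1}^N\Bigl(\int_{\R^2}m_j\hat u\,d\xi\Bigr)\delta(\cdot-y_j),\qquad u\in\Ds,
\]
in the sense of distributions. Test this against a function in $C_0^\infty(\R^2)$ which equals $1$ at $y_j$ and $0$ at the other points of $Y$. We get $|\int m_j\hat u\,d\xi|\le C(\|\Delta u\|_p+\|u\|_p)$, and replacing $u$ by $\chi(D)u$,
\[
\Bigl|\int_{\R^2}\chi m_j\hat u\,d\xi\Bigr|\le C\|u\|_p,\qquad u\in\Ds .
\]
As in \cite{Y}, we now use duality and the Hausdorff--Young inequality. The last bound shows that $\chi m_j$ agrees on $\R^2\setminus\{0\}$ with the inverse Fourier transform of a function in $L^q$, where $q=p/(p-1)<2$. Therefore $\chi\mb\in L^p(\R^2)$.

Let $\ab\in\Ng$. Then $\la\ab,\eb\ra=\la\Ga\ab,\mb\ra$, and $\Ga\ab=O(|\xi|^2|g|)$ by \eqref{exp}. Comparing with \eqref{dipole} and using $|g|\ge1/4$, we find
\[
\frac{|d(\ab)\cdot\xi|}{|\xi|^2\,|g(|\xi|)|}\le C\bigl(1+|\mb(\xi)|\bigr),\qquad0<|\xi|<1 .
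\]
So the left side is in $L^p$ of the unit disc, that is,
\[
\int_0^1\Bigl(\int_{\Sph}|d(\ab)\cdot\omega|^p\,d\omega\Bigr)\frac{d\lam}{\lam^{p-1}|g(\lam)|^p}<\infty .
\]
Since $p>2$, this forces $d(\ab)=0$. The proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn and H. Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{ChMY} H. Cheng, C. Miao and X. Yao, Endpoint mapping properties of wave operators for two-dimensional Schr\"odinger operators, arXiv:2608.30602.

\bibitem{CD} T. J. Christiansen and K. Datchev, Low energy resolvent expansions in dimension two, arXiv:2312.13446.

\bibitem{CMY} H. D. Cornean, A. Michelangeli and K. Yajima, Two-dimensional Schr\"odinger operators with point interactions: threshold expansions, zero modes and $L^p$-boundedness of wave operators, Rev. Math. Phys. \textbf{31} (2019), 1950012.

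\bibitem{DMSY} G. Dell'Antonio, A. Michelangeli, R. Scandone and K. Yajima, $L^p$-boundedness of wave operators for the three-dimensional multi-centre point interaction, Ann. Henri Poincar\'e \textbf{19} (2018), 283--322.

\bibitem{DMW} V. Duch\^ene, J. L. Marzuola and M. I. Weinstein, Wave operator bounds for one-dimensional Schr\"odinger operators with singular potentials and applications, J. Math. Phys. \textbf{52} (2011), 013505.

\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, On the $L^p$ boundedness of wave operators for two-dimensional Schr\"odinger operators with threshold obstructions, J. Funct. Anal. \textbf{274} (2018), 2139--2161.

\bibitem{GM} E. Griepentrog and R. M\"arz, \emph{Differential-Algebraic Equations and Their Numerical Treatment}, Teubner, 1986.

\bibitem{JN} A. Jensen and G. Nenciu, A unified approach to resolvent expansions at thresholds, Rev. Math. Phys. \textbf{13} (2001), 717--754.

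\bibitem{JY} A. Jensen and K. Yajima, A remark on $L^p$-boundedness of wave operators for two dimensional Schr\"odinger operators, Comm. Math. Phys. \textbf{225} (2002), 633--637.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{KR} J. Kellendonk and S. Richard, Levinson's theorem for Schr\"odinger operators with point interaction: a topological approach, J. Phys. A \textbf{39} (2006), 14397.

\bibitem{MS} A. Michelangeli and R. Scandone, On real resonances for three-dimensional Schr\"odinger operators with point interactions, arXiv:2002.07787.

\bibitem{Peral} J. C. Peral, $L^p$ estimates for the wave equation, J. Funct. Anal. \textbf{36} (1980), 114--145.

\bibitem{RTZ} S. Richard, R. Tiedra de Aldecoa and L. Zhang, Scattering operator and wave operators for 2D Schr\"odinger operators with threshold obstructions, arXiv:2009.13965.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

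\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\bibitem{Y99} K. Yajima, $L^p$-boundedness of wave operators for two-dimensional Schr\"odinger operators, Comm. Math. Phys. \textbf{208} (1999), 125--152.

\bibitem{Y} K. Yajima, $L^p$-boundedness of wave operators for 2D Schr\"odinger operators with point interactions, arXiv:2006.09636.

\bibitem{Y22} K. Yajima, The $L^p$-boundedness of wave operators for two dimensional Schr\"odinger operators with threshold singularities, J. Math. Soc. Japan \textbf{74} (2022), 1169--1217.

\end{thebibliography}
\end{document}
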